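\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Elliptic Stark Conjecture}
\newtheorem*{cmtheorem}{Main theorem of complex multiplication}

\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Nm}{\mathrm N}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
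\title[The elliptic Stark conjecture]{A short proof of the elliptic Stark conjecture\\ for curves of Shimura type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{S:Intro}

Bloch \cite{Bl} expressed $L'(0,E)$, for a CM elliptic curve over $\Q$, as the regulator of an element of $K_2(E)$ built from torsion points. Deninger \cite{D1} generalized this to curves of Shimura type, and then treated Hecke characters of a complex quadratic field $K$ \cite{D2}. Here a curve $E$ over $F\supseteq K$, with complex multiplication by $\OK$, is of \emph{Shimura type}, or type (S), when $F(E_\tors)$ is abelian over $K$.

Stopple \cite{St} formulated a conjecture of Stark type for $K_2(E_M)$, where $M$ is a Galois extension of $F$. Its statement presupposes the `Dimension conjecture'
\begin{equation}\label{E:dim}
\dim \Q K_2(E_M)=[M:\Q].
\end{equation}
His main theorem \cite[\S6, Theorem 13]{St} says that, granting the Dimension conjecture, the Stark conjecture holds when $E$ is of type (S) and $M$ is abelian over $K$. The proof is written out for $F$ the Hilbert class field. It factors the $L$-function over $K$, reassembles it by a generalized Dedekind determinant, and transforms the entries by a distribution relation for isogenies. Two auxiliary primes and a Laplace expansion then supply the missing half of the symbols. Deninger's approach goes through the Weil restriction of $E$ and the Hecke characters of $K$ attached to it.

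We give a proof which needs none of these steps. The ideals $\fa$ of $K$ prime to a suitable integer act by operators $T_\fa$ on the target of the regulator, and we form
\[
\Theta(s)=\sum_\fa T_\fa\,\Nm\fa^{-s}.
\]
For $\bv$ in a rational basis, the vectors $T_\fa\bv$ run exactly once through the elliptic logarithms of a single Galois orbit of torsion points. So every column of $\Theta(s)$ is a Kronecker series, and every column of $\Theta'(0)$ is the regulator of one of Bloch's symbols. The Euler product shows that the determinant of $\Theta(s)$ on a $\chi$-component is the twisted $L$-function, up to finitely many Euler factors. The theorem follows by comparing these two descriptions.

The ingredients have a long history. The symbols are Bloch's. Writing partial Hecke $L$-series as Kronecker series is classical, and is the basis of \cite{Bl,D1,GS,St}. The $T_\fa$ come from the isogenies between conjugate curves used in \cite{GS}, which are the Frobenius lifts of \cite{Gu}. For $L$-functions with values in an algebra of operators see \cite{Br,Ch}, and for the change of isomorphism at the end of our proof see \cite[Chapter I]{Ta}. The simplification consists in proving the Kronecker series identity on a whole rational basis at once (Lemma \ref{L:orbit}). As a result no isogeny ever has to act on $K_2$, and no representatives of ideal classes are chosen.

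In \S\ref{S:Analysis} we recall the regulator, and in \S\ref{S:Torsion} we construct the symbols. In \S\ref{S:Stark} we state the conjecture. In \S\ref{S:Abelian} we prove the theorem for every $F$, including fields which do not contain $K$, together with a version which does not assume (\ref{E:dim}). From \cite{St} we take only definitions.

\section{Analytic prerequisites}\label{S:Analysis}

\subsection{Kronecker series}
Let $\Lambda\subset\C$ be a lattice of covolume $\pi A_\Lambda$. For $u\in\C/\Lambda$ put
\[
r(u,\Lambda)=A_\Lambda^2\sum_{0\ne\omega\in\Lambda}
\exp\Bigl(\frac{\bar u\omega-u\bar\omega}{A_\Lambda}\Bigr)\frac{\bar\omega}{|\omega|^4}.
\]
This is an odd function of $u$. The series $K_1(u,0,s)=\sum\bar w|w|^{-2s}$, taken over the nonzero $w\in u+\Lambda$, converges for $\operatorname{Re}s>3/2$ and continues to an entire function. Kronecker's functional equation \cite[Chapter VIII]{W} reads
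\[
\Gamma(s)K_1(u,0,s)=A_\Lambda^{2-2s}\,\Gamma(2-s)K_1(0,u,2-s),
\]
and the right side at $s=0$ is by definition $r(u,\Lambda)$. Hence
\begin{equation}\label{E:kron}
K_1(u,0,s)=r(u,\Lambda)\,s+O(s^2).
\end{equation}

\subsection{The regulator}
Throughout, $K\subset\C$ is a complex quadratic field of discriminant $D$, and $E$ is an elliptic curve over a number field $F$ with complex multiplication by $\OK$. The field $M$ contains $K$ and is finite Galois over $F$ with group $G$. Let $\Sigma$ be the set of embeddings $M\to\C$, and $\Sigma_K$ the subset of those which are the identity on $K$. The group $G$ acts on $\Sigma$ by $g\Phi=\Phi\circ g^{-1}$, and so on the complex vector space $M_\C$ with basis $\Sigma$. Put
\[
\langle\Phi,v\rangle=\bar v\,\Phi+v\,\overline\Phi\quad(\Phi\in\Sigma,\ v\in K),
\qquad
M_\Q=\bigoplus_{\Phi\in\Sigma_K}\langle\Phi,K\rangle .
\]
Thus $M_\Q$ consists of the vectors $\sum z_\Phi\Phi$ with $z_\Phi\in K$ and $z_{\overline\Phi}=\overline{z_\Phi}$. It is a $G$-stable rational structure on $M_\C$. (The rational structure of \cite[\S4.4]{St} is made of such vectors and has the same dimension, so it is this one.)

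For each $\Phi\in\Sigma$ choose a uniformization
\[
e_\Phi:\C/\Lambda_\Phi\xrightarrow{\ \sim\ }E_\Phi(\C),\qquad \Lambda_\Phi=\mathbb Z+\mathbb Z\tau_\Phi,
\]
depending only on $\Phi|_F$ and satisfying $e_{\overline\Phi}(\bar z)=\overline{e_\Phi(z)}$. At a real place of $F$ this means that we divide by the real period. Any such choice will do. Each $\Lambda_\Phi$ is a fractional ideal containing $\OK$. Write $r_\Phi(e_\Phi(u))=r(u,\Lambda_\Phi)$.

Let $\Q K_2(E_M)$ be the kernel of the tame symbols on $K_2(M(E))$, tensored with $\Q$. Bloch's regulator \cite{Bl}, normalized as in \cite{St}, is given on symbols by
\[
\reg(\{h,h'\})_\Phi=\sum_{P,Q\in E_\Phi(\C)}\ord_P(h)\ord_Q(h')\,r_\Phi(P-Q).
\]
Since $\reg(g\xi)_\Phi=\reg(\xi)_{\Phi\circ g}$, we get a $G$-homomorphism
\[
\lambda:\Q K_2(E_M)\to M_\C,\qquad \lambda(\xi)=\sum_\Phi\reg(\xi)_\Phi\,\Phi .
\]
The same notation applies to extensions of $M$.

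We use two standard facts from $K$-theory. By Weil reciprocity, the product of all the tame symbols of $\{h,h'\}$ is $1$. For $M'/M$ finite Galois, there is a transfer $\Tr:\Q K_2(E_{M'})\to\Q K_2(E_M)$, and the base change of $\Tr\xi$ to $M'$ is the sum of the conjugates of $\xi$. Therefore
\begin{equation}\label{E:transfer}
\reg(\Tr\xi)_\Psi=\sum_{\Psi'|_M=\Psi}\reg(\xi)_{\Psi'} .
\end{equation}

\section{Symbols supported on torsion}\label{S:Torsion}

Let $X\subset M_\Q$ be the set of vectors $\bv=\langle\Phi,v\rangle$ with $\Phi\in\Sigma$ and $v\in K^\times$. Define
\[
\|\bv\|=\Nm(v\Lambda_\Phi^{-1}),\qquad
Z(\bv)=\{(\sigma\circ\Phi,\ \sigma e_\Phi(v)):\sigma\in\Aut(\C)\},
\]
where $\Nm$ is the absolute norm. The only other expression for $\bv$ is $\langle\overline\Phi,\bar v\rangle$, and it gives the same number and the same orbit. The orbit is finite because $e_\Phi(v)$ is a torsion point. We attach to it the vector-valued series
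\[
\mathcal K(\bv,s)=\sum_{\substack{\bw\in X\\ Z(\bw)=Z(\bv)}}\|\bw\|^{-s}\,\bw .
\]
For $g\in G$ we have $e_{g\Phi}=e_\Phi$. So $g$ preserves $\|\cdot\|$ and the relation $Z(\bw)=Z(\bv)$, and
\begin{equation}\label{E:equiv}
g\,\mathcal K(\bv,s)=\mathcal K(g\bv,s).
\end{equation}

\begin{lemma}\label{L:bloch}
The series $\mathcal K(\bv,s)$ continues to an entire function, and there is a $\xi\in\Q K_2(E_M)$ with $\mathcal K(\bv,s)=\lambda(\xi)\,s+O(s^2)$.
\end{lemma}
\emph{Proof.}
The coefficient of $\Psi\in\Sigma$ in $\mathcal K(\bv,s)$ is
\[
\Nm(\Lambda_\Psi)^s\sum_{Q:\,(\Psi,Q)\in Z(\bv)}\ \sum_{\substack{w\ne0\\ e_\Psi(w)=Q}}\bar w|w|^{-2s}.
\]
This is entire, and by (\ref{E:kron}) we need a $\xi$ such that, for all $\Psi$,
\begin{equation}\label{E:want}
\reg(\xi)_\Psi=\sum_{Q:\,(\Psi,Q)\in Z(\bv)}r_\Psi(Q).
\end{equation}

Let $\bv=\langle\Phi,v\rangle$, let $t$ be the order of $e_\Phi(v)$, and put $M'=M(E[t])$. Take $P\in E[t]$ which some extension of $\Phi$ to $M'$ sends to $e_\Phi(v)$. If $P=0$, then $\xi=0$ will do. Otherwise we use Bloch's symbols, in the form recalled in \cite[\S3.1]{GHLL}. For $Q\in E[t]$ choose $h_Q\in M'(E)$ with divisor $t(Q)-t(0)$. For $Q\ne0,P$ put
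\[
\xi_Q=\{h_P/h_P(Q),\ h_Q/h_Q(P)\}.
\]
Its tame symbols are trivial away from $0$, hence also at $0$ by Weil reciprocity. Fix an embedding $\Psi'$ of $M'$ and abbreviate $r_{\Psi'}(\Psi'Q)$ to $r(Q)$. As $r$ is odd,
\[
\reg(\xi_Q)_{\Psi'}=t^2\bigl(r(P-Q)-r(P)+r(Q)\bigr).
\]
The right side vanishes for $Q=0,P$, and $r$ sums to zero over $E[t]$. So $\xi'=-t^{-4}\sum_{Q\ne0,P}\xi_Q$ has regulator $r_{\Psi'}(\Psi'P)$ at every $\Psi'$. As $\Psi'$ varies, the pair $(\Psi'|_M,\Psi'P)$ runs $[M':M(P)]$ times through $Z(\bv)$. By (\ref{E:transfer}), the element $\xi=\Tr\xi'/[M':M(P)]$ satisfies (\ref{E:want}).
\qed

\section{The Stark conjecture}\label{S:Stark}

\subsection{$L$-functions}\label{SS:L}
Put $H=FK$ and $G_0=\Gal(M/H)$. Identify $\OK$ with $\operatorname{End}(E_H)$ through the action on the tangent space. Let $\psi$ be the Hecke character of $E$ over $H$. We recall its standard properties \cite[II, \S\S9--10]{Si}.
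\begin{enumerate}
\item Its local component at any prime $\fP$ takes values in $K^\times$, and $|\psi(\varpi)|^2=\Nm\fP$ for a uniformizer $\varpi$.
\item At a prime $\fP$ of good reduction it is unramified, and the arithmetic Frobenius $\Fr_\fP$ acts on torsion of order prime to $\fP$ as the endomorphism $\psi(\fP)$.
\item (Hecke) Let $\theta$ be $\psi$ or $\overline\psi$ times a character of finite order. For a suitable $C>0$, the function $C^s\Gamma(s)^{[H:K]}L(s,\theta)$ is entire, and is a nonzero constant times the same expression for $\overline\theta$ at $2-s$.
\end{enumerate}
The Euler product converges at $s=2$, so by the last property $L(s,\theta)$ has a zero of order exactly $[H:K]$ at $s=0$.

For a complex representation $V$ of $G$ with character $\chi$, define
\[
L(s,E\otimes\chi)=
\begin{cases}
L(s,\psi\otimes\chi)\,L(s,\overline\psi\otimes\chi)&\text{if }K\subseteq F,\\
L(s,\psi\otimes\chi|_{G_0})&\text{if }K\nsubseteq F.
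\end{cases}
\]
\emph{The Euler factor of this function at each rational prime is unchanged when $\psi$ is replaced by $\overline\psi$.} In the first case this is clear. In the second, take $\delta\in G\setminus G_0$. Since $E$ is defined over $F$, it carries the endomorphism $b\in\OK$ to $\bar b$, so $\psi\circ\delta=\overline\psi$ by the description of Frobenius. It also permutes the primes of $H$ above a rational prime, and conjugation by $\delta$ preserves $\chi|_{G_0}$.

\subsection{The Stark regulator}
A $G$-endomorphism $\beta$ of $M_\C$ acts on $\Hom_G(V^*,M_\C)$ by composition. Write $\det_\chi\beta$ for the determinant of this action. The space has dimension $[F:\Q]\dim V$, since $G$ acts freely on $\Sigma$ with $[F:\Q]$ orbits.

Let $c(E,\chi)$ be the leading Taylor coefficient of $L(s,E\otimes\chi)$ at $s=0$. For a $\Q[G]$-homomorphism $f:M_\Q\to\Q K_2(E_M)$, extend $\lambda\circ f$ linearly to $M_\C$ and put
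\[
A(E,\chi,f)=\frac{\det_\chi(\lambda\circ f)}{c(E,\chi)} .
\]
\begin{conjecture}[{\cite[\S4.3]{St}}]
Assume \textup{(\ref{E:dim})}, and let $f$ be an isomorphism. Then $A(E,\chi,f)\in\Q(\chi)$, and
\begin{equation}\label{E:stark}
A(E,\chi,f)^\sigma=A(E,\chi^\sigma,f)
\end{equation}
for every $\sigma\in\Gal(\Q(\chi)/\Q)$.
\end{conjecture}
Both assertions follow once (\ref{E:stark}) is known for all $\sigma\in\Aut(\C)$.

\section{Abelian extensions of the CM field}\label{S:Abelian}

\begin{theorem}\label{T:main}
Suppose $M$ is abelian over $K$, and $E$ is of type \textup{(S)} over $H=FK$.
\begin{enumerate}
\item[(a)] There is an injective $\Q[G]$-homomorphism $f_0:M_\Q\to\Q K_2(E_M)$ such that the numbers $A(E,\chi,f_0)$ are nonzero and satisfy \textup{(\ref{E:stark})} for all $\chi$ and all $\sigma\in\Aut(\C)$.
\item[(b)] If \textup{(\ref{E:dim})} holds, the elliptic Stark conjecture is true for every $\chi$ and every isomorphism $f$.
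\end{enumerate}
\end{theorem}

The hypotheses say that $M(E_\tors)$ is abelian over $K$. So for $\Phi\in\Sigma_K$, the field $\Phi(M)$ lies in $K^\ab\subset\C$, and all torsion points of $E_\Phi$ are rational over $K^\ab$.

\subsection{The action of the ideles}
Let $J$ be the group of finite ideles of $K$. The Artin map $x\mapsto[x]$, normalized by the arithmetic Frobenius, sends $J$ onto $\Gal(K^\ab/K)$ and is trivial on $K^\times$. A hat denotes closure in the finite adeles. For a fractional ideal $\Lambda$ we have $K/\Lambda=\widehat K/\widehat\Lambda$, so multiplication by $x\in J$ maps $K/\Lambda$ to $K/x\Lambda$. We use the following, from \cite[Theorem 5.4]{Sh} or \cite[Theorem II.8.2]{Si}.

\begin{cmtheorem}
Let $e:\C/\Lambda\to E'(\C)$ uniformize an elliptic curve $E'$, and let $\sigma\in\Aut(\C/K)$ restrict to $[x]$. There is a unique uniformization $e':\C/x^{-1}\Lambda\to E'^{\,\sigma}(\C)$ with $\sigma e(u)=e'(x^{-1}u)$ for all $u\in K/\Lambda$.
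\end{cmtheorem}

For $\Phi\in\Sigma_K$ write $x\Phi=[x]\circ\Phi$. Two uniformizations of $E_{x\Phi}$ differ by a scalar. So there is a unique $\alpha=\alpha(x,\Phi)\in K^\times$ such that
\begin{equation}\label{E:cm}
\Lambda_{x\Phi}=\alpha x^{-1}\Lambda_\Phi,\qquad
[x]\,e_\Phi(u)=e_{x\Phi}(\alpha x^{-1}u)\quad(u\in K/\Lambda_\Phi).
\end{equation}
Type (S) is what allows us to write $[x]$ here in place of $\sigma$. Define a linear operator on $M_\Q$, and so on $M_\C$, by
\[
T_x\langle\Phi,v\rangle=\langle x\Phi,\ \alpha(x,\Phi)v\rangle\qquad(\Phi\in\Sigma_K).
\]
The uniqueness of $\alpha$ shows that $T_{xy}=T_xT_y$, and that $\alpha(b,\Phi)=b$ for $b\in K^\times$. It also shows that $\alpha(x,\Phi)$ depends on $\Phi$ only through $\Phi|_F$, so $T_x$ commutes with $G_0$.

Fix a positive integer $m$ with $m\Lambda_\Phi\subseteq\OK$ for all $\Phi$, and divisible by $3D$, by the primes of bad reduction of $E$, and by the conductor of $M(E[3])/K$. Suppose $x\in\widehat{\mathcal O}_K^\times$ and $x\equiv1\bmod m$. Then $[x]$ fixes $\Phi(M)$ and $E_\Phi[3]$ pointwise. By (\ref{E:cm}), $\alpha$ is a root of unity congruent to $1$ modulo $3$, so $\alpha=1$ and $T_x=1$.

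For an integral ideal $\fa$ prime to $m$ we may therefore put $T_\fa=T_x$, where $x$ is any idele in $1+m\widehat{\mathcal O}_K$ with ideal $\fa$. By (\ref{E:cm}) the matrix entries of $T_\fa$ are $O(\Nm\fa^{1/2})$. Hence
\[
\Theta(s)=\sum_{(\fa,m)=1}T_\fa\,\Nm\fa^{-s}=\prod_{\fp\nmid m}(1-T_\fp\,\Nm\fp^{-s})^{-1}
\]
converges absolutely for $\operatorname{Re}s>3/2$.

\subsection{The sum over ideals}
Call $\bv=\langle\Phi,v\rangle\in X$ \emph{admissible} if the ideal $\fg=v^{-1}\Lambda_\Phi$ satisfies $m^3\OK\subseteq\fg\subseteq m\OK$. The admissible vectors are permuted by $G$. They span $M_\Q$, since for every $\Phi$ we can take $v=m^{-2}$ and $v=m^{-2}/\sqrt D$.

\begin{lemma}\label{L:orbit}
If $\bv$ is admissible, then $\Theta(s)\bv=\|\bv\|^s\,\mathcal K(\bv,s)$.
\end{lemma}
\emph{Proof.}
Write $\bv=\langle\Phi,v\rangle$, and let $\bw=\langle\Psi,w\rangle\in X$, with $\Phi,\Psi\in\Sigma_K$. An automorphism of $\C$ taking $\Phi$ to $\Psi$ is the identity on $K$. So $Z(\bw)=Z(\bv)$ if and only if some $x\in J$ satisfies
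\[
x\Phi=\Psi\qquad\text{and}\qquad [x]\,e_\Phi(v)=e_\Psi(w).
\]
Multiplying $x$ by an element of $K^\times$ does not change $[x]$, so we may strengthen the first condition to $T_x\bv=\bw$. For such an $x$, (\ref{E:cm}) gives
\begin{equation}\label{E:lattice}
\Lambda_\Psi=wx^{-1}\fg,\qquad [x]\,e_\Phi(v)=e_\Psi(x^{-1}w).
\end{equation}
The second condition now says that $w-x^{-1}w\in wx^{-1}\widehat\fg$, that is,
\[
x\in1+\widehat\fg .
\]
Since $\fg$ is divisible by $m$ and has the same prime factors, these ideles lie in $1+m\widehat{\mathcal O}_K$, and their ideals are exactly the integral ideals $\fa$ prime to $m$. Thus the vectors $\bw$ occurring in $\mathcal K(\bv,s)$ are exactly the $T_\fa\bv$. Finally, (\ref{E:lattice}) gives $w\Lambda_\Psi^{-1}=\fa\fg^{-1}$. So $\bw$ determines $\fa$, and $\|\bw\|=\Nm\fa\,\|\bv\|$.
\qed

\medskip
Apply Lemma \ref{L:bloch} and (\ref{E:equiv}) to the admissible vectors. We find that $\Theta(s)$ is entire, that it commutes with all of $G$, and that
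\begin{equation}\label{E:theta}
\Theta(0)=0,\qquad \Theta'(0)M_\Q\subseteq\lambda(\Q K_2(E_M)).
\end{equation}

\subsection{The product over primes}
A subscript $m$ on an $L$-function means that the Euler factors at primes dividing $m$ are omitted.

\begin{lemma}\label{L:euler}
$\det_\chi\Theta(s)=L_m(s,E\otimes\chi)$.
\end{lemma}
\emph{Proof.}
Write $M_\C=W^+\oplus W^-$, with $W^+$ spanned by $\Sigma_K$ and $W^-$ by $\overline\Sigma_K$. Both are stable under $G_0$ and the $T_x$, because
\[
T_x\Phi=\overline{\alpha(x,\Phi)}\;x\Phi,\qquad
T_x\overline\Phi=\alpha(x,\Phi)\;\overline{x\Phi}\qquad(\Phi\in\Sigma_K).
\]
For a one-dimensional character $\eta$ of the abelian group $G_0$, let $W_\eta^\pm$ be the subspace of $W^\pm$ on which $G_0$ acts by $\eta^{-1}$. It is a direct sum of lines, one for each $K$-embedding of $H$. If $\fp\nmid m$ has residue degree $d$ in $H$, then $T_\fp$ permutes these lines in cycles of length $d$. There are as many cycles as primes $\fP$ of $H$ above $\fp$.

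Take any such $\fP$, and let $x$ be an idele with ideal $\fp^d$ and component $1$ away from $\fp$. The extension $M(E[3^\infty])/K$ is abelian and unramified at $\fp$, and $[x]$ acts on it, through any $K$-embedding, as $\Fr_\fP$. Hence $x\Phi=\Phi\circ\Fr_\fP$, and $[x]$ multiplies $E_\Phi[3^\infty]$ by $\psi(\fP)$. By (\ref{E:cm}) it multiplies $E_\Phi[3^\infty]$ by $\alpha(x,\Phi)$, so $\alpha(x,\Phi)=\psi(\fP)$. Therefore $T_\fp^d$ acts on $W^-$ as $\psi(\fP)\Fr_\fP^{-1}$, and on $W_\eta^-$ as the scalar $\psi(\fP)\eta(\Fr_\fP)$. Taking the determinant one cycle at a time,
\[
\det(1-T_\fp\,\Nm\fp^{-s}\mid W_\eta^-)
=\prod_{\fP\mid\fp}\bigl(1-\psi(\fP)\eta(\Fr_\fP)\,\Nm\fP^{-s}\bigr).
\]
So $\Theta(s)$ has determinant $L_m(s,\psi\eta)$ on $W_\eta^-$. In the same way it has determinant $L_m(s,\overline\psi\eta)$ on $W_\eta^+$.

Now write $\chi|_{G_0}=\sum_i\eta_i$. If $K\subseteq F$, then $G=G_0$ and
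\[
\Hom_G(V^*,M_\C)=\bigoplus_i(W_{\eta_i}^+\oplus W_{\eta_i}^-).
\]
If $K\nsubseteq F$, the elements of $G\setminus G_0$ interchange $W^+$ and $W^-$. Projection to $W^-$ then identifies $\Hom_G(V^*,M_\C)$ with $\Hom_{G_0}(V^*,W^-)=\bigoplus_iW_{\eta_i}^-$. Both identifications commute with $\Theta(s)$, and the lemma follows.
\qed

\subsection{Proof of Theorem \ref{T:main}}
By (\ref{E:theta}) there is a $\Q$-linear map $f_0:M_\Q\to\Q K_2(E_M)$ with
\[
\lambda\circ f_0=\Theta'(0).
\]
Since $\lambda$ and $\Theta'(0)$ commute with $G$, we may average over $G$ and assume that $f_0$ does too.

Put $k=[F:\Q]\dim V$. This is the size of the determinant $\det_\chi$. It is also the order of $L(s,E\otimes\chi)$ at $s=0$, by \S\ref{SS:L} applied to the characters $\eta_i$. Divide the identity of Lemma \ref{L:euler} by $s^k$ and let $s\to0$. As $\Theta(s)/s\to\lambda\circ f_0$, we obtain
\[
A(E,\chi,f_0)=\frac{L_m(s,E\otimes\chi)}{L(s,E\otimes\chi)}\bigg|_{s=0}
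=\prod_\theta\prod_{\fP}\bigl(1-\theta(\varpi_\fP)\bigr).
\]
Here $\theta$ runs over the $\psi\eta_i$, and also over the $\overline\psi\eta_i$ if $K\subseteq F$. The inner product is over the primes $\fP\mid m$ of $H$ at which $\theta$ is unramified, and $\varpi_\fP$ is a uniformizer.

No factor vanishes, since $|\theta(\varpi_\fP)|>1$. Taking for $V$ the regular representation, we see that $\lambda\circ f_0$ is invertible, so $f_0$ is injective. Next apply $\sigma\in\Aut(\C)$ to the values of the local components of $\theta$. This preserves the property of being unramified. It replaces $\eta_i$ by $\eta_i^\sigma$, and either fixes or interchanges $\psi$ and $\overline\psi$. By the symmetry noted in \S\ref{SS:L}, an interchange does not alter the product. So $A(E,\chi,f_0)^\sigma=A(E,\chi^\sigma,f_0)$, which proves (a).

If (\ref{E:dim}) holds, then $f_0$ is an isomorphism. Any other is $f=f_0\circ\beta$ for a $G$-automorphism $\beta$ of $M_\Q$, and
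\[
A(E,\chi,f)=A(E,\chi,f_0)\,{\det}_\chi\beta .
\]
In a basis of $M_\Q$, both $\beta$ and the elements of $G$ have rational matrices. Applying $\sigma$ to matrix entries therefore gives $(\det_\chi\beta)^\sigma=\det_{\chi^\sigma}\beta$. This proves (b).
\qed

\begin{remark}
For $M=F$, part (a) is Deninger's theorem on $K_2$ of a curve of type (S). For $F=\Q$, the curve is automatically of type (S) over $K$, so the theorem applies to every Galois extension $M/\Q$ which is abelian over $K$. This includes the case of a simple zero \cite[\S6.4]{St}, and also two-dimensional characters induced from $K$.
\end{remark}

\end{document}
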